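\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\G}{\mathbf G}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\begin{document}

\title{Exact learning in imperfect physical networks:\\
a sharp bias threshold and a protocol that attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systematic errors in the updates of a self-learning network cause error
floors, drift and limit cycles. Overclamping reduces these effects, but it
comes with no guarantee. Here we determine how much bias training can
withstand. For a smooth nonlinear network with arbitrary state-dependent
bias, the sign of one geometric margin decides whether a solution can be
reached from the states around it. Overclamping, like every protocol that
presents only the training inputs, can fail at arbitrarily small bias. We
introduce a model-free protocol, \textit{reference clamping}, that succeeds
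whenever the margin is positive. Below a bias threshold independent of the
task, it locally restores the fixed points of a perfect network and removes
the limit cycles at every switching period. For linear resistor networks
with one output node and any topology, we also prove convergence from any
initial state, under an explicit bound on the bias that does not depend on
the number or similarity of the datapoints. All results are analytical and
assume noiseless readout.
\end{abstract}

\maketitle

\section{Introduction}

Physical networks can be trained by local rules such as Equilibrium
Propagation~\cite{ep} and Coupled Learning~\cite{cl}, and analog circuits
have been built that run such rules without a processor~\cite{pnas}. Each
element of these circuits adjusts itself with its own small systematic
error. The errors accumulate for as long as learning is switched on.

Dillavou, Guzman, Liu and Durian~\cite{source} showed that this learning
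bias replaces the fixed points of a perfect network by limit cycles. They
also introduced \textit{overclamping}, which fixes the size of the output
nudge and makes its duration proportional to the error. Their case for it
rests on experiments and a leading-order expansion. It leaves open when
overclamping converges, how much bias it tolerates, and whether another
protocol could tolerate more. Related errors can be corrected in crossbar
accelerators~\cite{rasch,wu}, but those methods use auxiliary arrays of
weights.

Convergence proofs for self-learning circuits have so far assumed perfect
components. Global results are known without hidden
nodes~\cite{huijzer,conservation,tccl}. With hidden nodes, convergence is
known near a solution under a rank condition~\cite{coercivity}, and for one
input and one output provided that no conductance tends to
zero~\cite{conservation}. For one datapoint, a subsequence of the iterates
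approaches a stationary point, which is optimal if it is
interior~\cite{tccl}.

Here we prove three results. The first is an obstruction that applies to
every training protocol. It shows that overclamping has no bias tolerance
valid for all tasks. The second is a protocol that works right up to this
obstruction, for nonlinear networks and unknown state-dependent bias, with
no change to the learning elements. The third is global convergence for
biased linear networks with one output, arbitrary hidden structure and any
number of datapoints. To our knowledge the last is new even at zero bias.

\section{Results}

\subsection{Description of the model}

The state of the network is its vector of gate voltages $\G$. Inputs $x$
range over a closed box $\mathcal Z$ of allowed voltages, and the free
output is $O(x,\G)$. A \textit{pulse} imposes an input $z$, clamps the
output at $O+sh$ with $s=\pm1$ and $h$ fixed, and switches learning on.
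While it lasts,
\begin{equation}
 \frac{d\G}{dt}=\mathbf F_{z,s}(\G)=s\,\mathbf f(z,\G)+\mathbf b(z,\G).
 \label{eq:pulse}
\end{equation}
This defines the signal $\mathbf f$ and the bias $\mathbf b$ as the odd and
even parts of the actual update, so it includes offsets, gain errors and
mismatch between twin networks. We assume that $O$, $\mathbf f$ and
$\mathbf b$ are smooth, and the trainer knows none of them. We also assume
that $\G$ is frozen between pulses, that outputs are read exactly, and that
pulse durations can be chosen freely. Time $t$ counts only the time for
which learning is on. Gate voltages are away from their limits except where
stated, and $\nrm{\cdot}$ is the Euclidean norm.

The rule of Ref.~\cite{source} is $dG_e/dt=A_0(V_F^2-V_C^2)+B_e$, where
$V_F$ and $V_C$ are the free and clamped drops across edge $e$. For a linear
network it gives exactly
\begin{equation}
 f_e=-2A_0h\,v_e\chi_e,\qquad b_e=B_e-A_0h^2\chi_e^2 .
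 \label{eq:linearfb}
\end{equation}
Here $v_e$ is the free drop, and $\chi_e$ is the drop when the inputs are
grounded and the output is held at unit voltage. A finite nudge thus creates
a bias of its own. We say that a network is of \textit{gradient type} if
$\mathbf f=m\nabla O$ with $m(x,\G)>0$, where $\nabla=\partial/\partial\G$.
Linear networks are of this type, with $m$ independent of $x$
(Appendix~\ref{app:linear}).

A task consists of $M$ datapoints $(x_i,L_i)$, with errors
$\delta_i=L_i-O(x_i,\G)$ and mean squared error $E$. The corresponding
\textit{perfect} network has $\mathbf b=0$ and follows
\begin{equation}
 \frac{d\G}{dt}=\mathbf U=\sum_i u_i\,\mathbf f(x_i,\G),
 \qquad u_i=\frac{\delta_i}{Mh}.
 \label{eq:perfect}
\end{equation}
Overclamping applies each pulse $(x_i,\operatorname{sign}u_i)$ for a time
proportional to $|u_i|$. It therefore moves along
$\mathbf U+\sum_i|u_i|\,\mathbf b(x_i,\G)$. Each signal may be far larger
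than the bias, but the signals of different datapoints can cancel in
$\mathbf U$ while their biases add.

\subsection{Limits of Overclamping}

For a set of inputs $X$, let $\mathcal V_X(\G)$ be the span of the gradients
$\nabla O(x,\G)$, $x\in X$. Motion perpendicular to this space leaves those
outputs unchanged to first order (such blind directions are studied in
Ref.~\cite{blind}). If pulses use inputs from a closed set
$Z\subseteq\mathcal Z$, we define the \textit{margin}
\begin{equation}
 \sigma(X,Z)=\min_{\substack{\hat{\mathbf n}\in\mathcal V_X\\
 \nrm{\hat{\mathbf n}}=1}}\ \max_{z\in Z,\ s=\pm1}\
 \hat{\mathbf n}\cdot\mathbf F_{z,s}.
 \label{eq:margin}
\end{equation}
It is the speed at which the network can be driven in the least favorable
direction that matters. The condition $\sigma>0$ is a form of Petrov's
condition from control theory~\cite{petrov}.

\textbf{Result 1.} \textit{Let $\G^*$ solve a task with inputs $X$, and
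suppose that $\sigma(X,Z)<0$ at $\G^*$. Then there is a ball around $\G^*$,
and there are initial states arbitrarily close to $\G^*$, such that every
protocol using pulses from $Z$ has $\sqrt E\ge C_0+C_1t$, with $C_0,C_1>0$,
for as long as the state remains in the ball.}

This holds even if the trainer knows the hardware exactly. The proof, and
the calculations for the rest of this subsection, are in
Appendix~\ref{app:negative}.

Overclamping has $Z=X$. In a network of gradient type, take two datapoints
whose inputs are a distance $\epsilon$ apart. Along the direction
$\hat{\mathbf n}$ that distinguishes them the signal is of order $\epsilon$,
and so
\begin{equation}
 \sigma(X,X)\le-|\hat{\mathbf n}\cdot\mathbf b|+\mathcal O(\epsilon).
 \label{eq:similar}
\end{equation}
A generic bias, however small, therefore defeats overclamping near the
solution of some solvable two-point task.

Inputs from outside the training set remove this problem. Let
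\begin{equation}
 \sigma_0=\min_{\substack{\hat{\mathbf n}\in\mathcal V_{\mathcal Z}\\
 \nrm{\hat{\mathbf n}}=1}}\ \max_{z\in\mathcal Z}\
 |\hat{\mathbf n}\cdot\mathbf f(z,\G)| .
\end{equation}
In a network of gradient type the signals span $\mathcal V_{\mathcal Z}$, so
no unit vector of that space is perpendicular to all of them. By compactness
$\sigma_0>0$. Since $\mathcal V_X\subseteq\mathcal V_{\mathcal Z}$, every
task satisfies
\begin{equation}
 \sigma(X,\mathcal Z)\ge\sigma_0-\max_z\nrm{\mathbf b(z,\G)} .
 \label{eq:uniform}
\end{equation}
The tolerance $\sigma_0$ depends on the network and its state, but not on
the data.

\subsubsection*{Small Networks}

For the network of Ref.~\cite{source} with two adjustable edges and one
fixed edge, the threshold can be found exactly. Let two inputs give outputs
that differ by $\Delta O>0$, and let $V=V_+-V_-$. Then $\sigma(X,X)>0$ if
and only if
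\begin{equation}
 |B_2-B_1|<2A_0hV,\quad |\bar B-A_0h^2|<A_0h\,\Delta O,
 \label{eq:small}
\end{equation}
where $\bar B$ is a weighted mean of $B_1$ and $B_2$. When $h>\Delta O$ the
margin is negative even for $\mathbf B=0$. On the other hand, the extreme
inputs $V_\pm$ give $\Delta O\ge0.11$~V at the optima of all three
small-network experiments of Ref.~\cite{source}. With the quoted
$A_0=2.5\times10^3~(\mathrm{V\,s})^{-1}$ and the choice $h=55$~mV,
Eq.~\eqref{eq:small} then holds whenever $|B_e|<7.5$~V/s. The largest bias
reported there is $4.7$~V/s. These two inputs therefore give the existing
hardware a positive margin at those states, whatever task it is learning.

The obstruction can also be global. Consider a divider with two adjustable
edges joining the output to inputs $V/2+\zeta$ and $V/2-\zeta$, and the
datapoints $\zeta=\pm\epsilon$. Ask that $O-V/2$ have the sign opposite to
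$\zeta$. If $B_1-B_2>4A_0V\epsilon$ and initially $G_1\ge G_2$, no protocol
using these two inputs ever classifies either point correctly. This remains
true with limits on the gate voltages, and with both twin outputs clamped
anywhere in $[0,V]$.

\subsection{Removing the Effects of Bias}

Our protocol, \textit{reference clamping}, uses the training data to find
out where the outputs should go, and uses reference inputs to move them
there. We choose a finite set $Z$ of reference inputs, which gives $q=2|Z|$
pulses. Finiteness costs nothing, because a fine enough subset of a closed
set retains a positive margin. We also choose \textit{anchors}: inputs in
$X$ whose gradients form a basis of $\mathcal V_X$. They exist near any
state where the dimension of $\mathcal V_X$ is locally constant. Their
outputs form a vector $\mathbf y$.

\textbf{Steering.} To bring $\mathbf y$ to a target $\hat{\mathbf y}$, repeat
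the following round. Measure $R=\nrm{\mathbf y-\hat{\mathbf y}}$ and set
$t_h=\kappa R$. Apply each of the $q$ pulses for a time $t_h$, and note
which lowers $R$ most. Then apply that pulse for a time $Nt_h$.

\textbf{Training step.} Measure the $u_i$ and the anchor outputs
$\mathbf y_0$. Apply each pulse $(x_i,\operatorname{sign}u_i)$ for a short
time $\theta|u_i|$ and read $\mathbf y_1$. Repeat with every nudge reversed
and read $\mathbf y_2$. Then steer towards
\begin{equation}
 \hat{\mathbf y}=\mathbf y_0+\frac{\Delta}{2\theta}
 \big[(\mathbf y_1-\mathbf y_0)-(\mathbf y_2-\mathbf y_1)\big]
 \label{eq:target}
\end{equation}
until $R$ is at most a fixed multiple of $\theta$.

The bias cancels in the bracket. To leading order, the target is where the
perfect network would be after a time $\Delta$. The ingredients have
precedents. Reversed updates appear in symmetric nudging~\cite{laborieux}
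and chopping~\cite{rasch}, and auxiliary inputs with self-generated labels
in pseudorehearsal~\cite{robins}. Steering is a direct search over a
positive spanning set~\cite{kolda}, here with trial moves that cannot be
undone.

\textbf{Result 2.} \textit{Suppose that on an open region of states the
anchor gradients form a basis of $\mathcal V_X$ and $\sigma(X,Z)>0$. Take
$N$ large enough, and then $\kappa$, $\Delta$ and $\theta$ small enough.}

\textit{(a) Let $\G^*$ in the region solve a task with inputs $X$. From
every nearby state, steering to the labels of the anchors converges to zero
error.}

\textit{(b) Let $\mathbf P$ project onto $\mathcal V_X$. Uniformly on
compact subsets of the region, a training step $\G\to\G'$ satisfies}
\begin{equation}
 \mathbf P(\G'-\G)=\Delta\,\mathbf P\mathbf U+\mathcal O(\theta+\Delta^2).
 \label{eq:emulate}
\end{equation}
\textit{If $\mathcal V_X$ is the whole parameter space and
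$\theta=\Delta^2$, the biased network follows any finite trajectory of the
perfect network in the region to within $\mathcal O(\Delta)$, for any
schedule of tasks.}

\textit{(c) Let the network be of gradient type, let $X$ be the inputs of
two tasks, and halve $\theta$ after each step. If the tasks have a joint
solution in the region and are alternated with any period, spending a whole
number of steps on each, training converges to a joint solution from every
nearby state. If they are incompatible and trained together, and $m$ is
independent of $x$, training converges from nearby states to any local
minimum of $E$ that is nondegenerate as a function of $\mathbf y$.}

\textit{In (a) and (c) convergence is exponential, and both the total
learning time and the total distance traveled by $\G$ are finite.}

The proof is in Appendix~\ref{app:reference}. Results 1 and 2(a) together
show that $\sigma=0$ is the exact local threshold for each individual piece
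of hardware. Only the borderline case is left undecided. By
Eq.~\eqref{eq:uniform}, a bias below $\sigma_0$ is on the right side of this
threshold for all tasks at once, although the neighborhood and the step
sizes may depend on the task. For compatible tasks, part (c) makes the
steady-state error and cycle span of Ref.~\cite{source} vanish:
$\overline E(\tau)=D(\tau)=0$ at every period $\tau$.

\subsection{Learning from Any Initial State}

Result 2 guarantees convergence only near a solution. For linear networks we
can remove this restriction and make the tolerance explicit.

Take any connected graph of $N_e$ adjustable edges, with conductances
$k_e=S(G_e-V_T)$, one output node and $n\ge2$ inputs in $[0,V]$. We assume
that every input is joined to the output by a path avoiding the other
inputs, and let $d$ be the number of edges from the output to the nearest
input. Updates stop at a floor $k_{\min}>0$. We impose no ceiling, but will
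bound the conductances that are reached. The output is $O=w\cdot x$, with
positive weights $w_j$ that sum to one.

The key fact is that a nonconstant input always produces a signal. Let
$\bm\gamma=\partial O/\partial\mathbf k$, and let $\bm\gamma_+$ be its
positive part, which the floor cannot block. In Appendix~\ref{app:linear} we
prove
\begin{equation}
 \nrm{\bm\gamma_+}\ge\frac{\Gamma(x)}{2\nrm{\mathbf k}},\quad
 \Gamma(x)=\sum_jw_j\,|x_j-w\cdot x| .
 \label{eq:flow}
\end{equation}

Superposition also makes trial pulses unnecessary. To lower a loss
$\Phi(w)$, read the weights by applying one input at a time, and set
$\xi=-\partial\Phi/\partial w$. Then nudge the output upward while imposing
the full-scale input
\begin{equation}
 x_j=V\,\frac{\xi_j-\min\xi}{\max\xi-\min\xi}.
 \label{eq:fullscale}
\end{equation}
Learning is switched off when $\xi$ is constant. We treat this rule in the
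continuum limit. Boundary conditions designed from the loss have been used
before, for noncontrastive rules~\cite{ezraty}.

\textbf{Result 3.} \textit{Let the initial conductances be $\mathbf k_0$,
and let the bias vary arbitrarily with time and state.}

\textit{(a) Let $w^*$ be any positive weights that sum to one, and let
$\Lambda$ be the initial value of $\max_j(w_j/w_j^*)/\min_j(w_j/w_j^*)$. If}
\begin{equation}
 \sup_t\nrm{\mathbf b}<\frac{A_0hV\,k_{\min}\min_jw_j^*}
 {32\,d\,\Lambda^3\,\nrm{\mathbf k_0}},
 \label{eq:tola}
\end{equation}
\textit{then the rule~\eqref{eq:fullscale} with the loss~\eqref{eq:logloss}
reaches $w=w^*$ in finite learning time, and
$\nrm{\mathbf k}\le4\Lambda^2\nrm{\mathbf k_0}$ throughout.}

\textit{(b) Take any dataset, compatible or not, whose error $E(w)$ has a
minimizer with all weights at least $3a>0$. Let the initial weights be at
least $2a$ and the initial error be $E_0$. Use}
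\begin{equation}
 \xi_j=\frac2M\sum_i\delta_i\,x_{i,j}+\frac{2E_0}{a^2}\max(2a-w_j,0).
 \label{eq:dataxi}
\end{equation}
\textit{The global minimum of $E$ is then reached in finite learning time,
along a path of finite length, provided that}
\begin{equation}
 \sup_t\nrm{\mathbf b}<\frac{A_0hV\,k_{\min}\,a\,e^{-24n/a^2}}
 {4\,d\,\nrm{\mathbf k_0}}.
 \label{eq:tolb}
\end{equation}

The proof is in Appendix~\ref{app:global}. Any initial state is allowed in
(b), since $a$ can be lowered. Neither bound involves the number or the
separation of the datapoints. In particular, both cover the divider above
uniformly as $\epsilon\to0$.

Part (a) applies when the desired weights are given or are first computed
from the data, which needs no knowledge of the hardware. Part (b) needs no
such computation. The first term of Eq.~\eqref{eq:dataxi} produces the
direction of Eq.~\eqref{eq:perfect}, and the second only keeps inputs from
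being disconnected. The constant in Eq.~\eqref{eq:tolb} is far too small for
design purposes, and serves to establish independence from the data.

The dependence of Eq.~\eqref{eq:tola} on network size cannot be improved in
general. Take a chain of $2d$ equal edges, each a fixed multiple of
$k_{\min}$, with inputs at the ends and the output in the middle. The bound
scales as $A_0hVd^{-3/2}$. Equation~\eqref{eq:linearfb} gives
$\nrm{\mathbf f}\le\sqrt2A_0hVd^{-3/2}$ for every input, so a larger bias
along $\mathbf f$ makes the margin negative.

The nudge itself contributes at most $A_0h^2\sqrt{N_e}$ to
$\nrm{\mathbf b}$, which fits within both bounds for small $h$. This
contribution vanishes if the twins are clamped symmetrically at
$O\mp h/2$~\cite{laborieux,conservation}.

\section{Discussion}

Overclamping makes the signal of each datapoint large compared with the
bias. Learning, however, depends on a signed sum of these signals, which is
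small when datapoints are similar or in conflict. We have shown that near a
solution no schedule of pulses can make up for a negative margin, and that a
positive margin is enough to reach the solution exactly. The way to enlarge
the margin is to use inputs that are not in the training set. Drift along
blind directions still occurs, but its total extent is finite and it ends
with training.

These gains have a cost in control and measurement. Each steering round
reads the anchors about $q$ times, so overclamping remains the cheaper
method when it works. Equation~\eqref{eq:target} amplifies a small
difference, and readout noise or a minimum pulse length will set a precision
that we have not analyzed. In a weakly nonlinear network $\sigma_0$ may be
very small, and the margin of the particular task is then the useful
quantity. Our global result does not cover differential outputs, fixed edges
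or strongly nonlinear elements.

The protocol has not been tested in experiment or simulation. A direct test
is possible on the small network of Ref.~\cite{source}. As two training
inputs are brought together, overclamping should be unable to stabilize
their joint solution once Eq.~\eqref{eq:small} is violated. Reference
clamping with the inputs $V_\pm$ should continue to reach it, down to the
resolution of the readout.

\appendix

\section{Negative Margins}\label{app:negative}

\textbf{Proof of Result 1:}
Let $\hat{\mathbf n}=\sum_i\lambda_i\nabla O(x_i,\G^*)$ attain the minimum
in Eq.~\eqref{eq:margin}, and set $\phi=\sum_i\lambda_i\delta_i$. Then
$\phi(\G^*)=0$ and $\nabla\phi(\G^*)=-\hat{\mathbf n}$, so every pulse gives
$d\phi/dt\ge|\sigma|$ at $\G^*$. By continuity and compactness of $Z$, every
pulse gives $d\phi/dt\ge|\sigma|/2$ throughout some ball. A state displaced
slightly from $\G^*$ along $-\hat{\mathbf n}$ has $\phi=\phi_0>0$. While its
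trajectory remains in the ball,
\begin{equation}
 \nrm{\lambda}\sqrt{ME}\ge\phi\ge\phi_0+|\sigma|t/2 .
\end{equation}

\textbf{Similar datapoints:}
Take the inputs $x$ and $x+\epsilon x'$, with labels equal to their outputs
at $\G^*$. Assume that $\nabla O(x)$ and its derivative along $x'$ are
linearly independent. Let $\hat{\mathbf n}$ be the unit vector in their
plane that is perpendicular to $\nabla O(x)$, signed so that
$\hat{\mathbf n}\cdot\mathbf b(x)\le0$. Then $\mathcal V_X$ contains a unit
vector $\hat{\mathbf n}+\mathcal O(\epsilon)$ perpendicular to
$\nabla O(x)$. Its products with the two signals are $0$ and
$\mathcal O(\epsilon)$. Inserting it in Eq.~\eqref{eq:margin} gives
Eq.~\eqref{eq:similar}.

\textbf{Two adjustable edges and one fixed edge:}
Edges 1 and 2 join the output to $V_-$ and $V_+$. With $o=(O-V_-)/V$, the
learning rule gives
\begin{equation}
 \mathbf f=2A_0hV(-o,\,1-o),\quad \mathbf b=\mathbf B-A_0h^2(1,1).
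\end{equation}
This holds also for the transistor law of Ref.~\cite{source}, and
$\mathbf f$ is parallel to $\nabla O$ because the derivative of each edge
current with respect to its gate voltage is $S$ times its drop. Two inputs
with $o_1<o_2$ therefore span the plane. The margin is positive exactly when
$-\mathbf b$ is interior to the parallelogram with corners
$\pm\mathbf f_1,\pm\mathbf f_2$, and negative when it lies outside. Writing
$\mathbf b=\mu_1\mathbf f_1+\mu_2\mathbf f_2$, the interior is
$|\mu_1\pm\mu_2|<1$. With $\bar o=(o_1+o_2)/2$,
\begin{align}
 b_2-b_1&=2A_0hV(\mu_1+\mu_2),\\
 (1-\bar o)b_1+\bar o\,b_2&=A_0h\,\Delta O\,(\mu_1-\mu_2).
\end{align}
This gives Eq.~\eqref{eq:small}, with $\bar B=(1-\bar o)B_1+\bar oB_2$.

\textbf{The divider:}
With the twin outputs at $O^F$ and $O^C$, the edge attached to the input
voltage $x_j$ has $F_j=A_0[(x_j-O^F)^2-(x_j-O^C)^2]+B_j$. Hence
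\begin{equation}
 F_1-F_2=4A_0\zeta\,(O^C-O^F)+B_1-B_2>0 .
\end{equation}
Let both edges have the same limits. If $G_1<G_2$, then $G_1$ is below its
ceiling and $G_2$ is above its floor, so the limits can only increase
$d(G_1-G_2)/dt$. Thus $G_1-G_2$ can never become negative. Since
$O-V/2=\zeta(k_1-k_2)/(k_1+k_2)$, the required sign is never obtained.

\section{Reference Clamping}\label{app:reference}

Fix a compact subset of the region and a slightly larger compact
neighborhood of it. On the latter, let
$\mathbf J=\partial\mathbf y/\partial\G$ have singular values in
$[j_-,j_+]$ with $j_->0$, let all pulses have speed at most $F_{\max}$, and
let $\sigma>0$ denote a lower bound on the margin.

\textbf{Steering:}
We have $\nabla R=\mathbf J^T\mathbf e$, where
$\mathbf e=(\mathbf y-\hat{\mathbf y})/R$ is a unit vector. So $\nabla R$
lies in $\mathcal V_X$ and has norm at least $j_-$. By
Eq.~\eqref{eq:margin}, at the start of a round some pulse has
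$dR/dt\le-\sigma j_-$.

Choose $N\ge4qj_+F_{\max}/(\sigma j_-)$, which implies $N\ge4q$. During a
round $\G$ moves by at most $F_{\max}(q+N)\kappa R$. For small $R$ and
$\kappa$, the quantities $\mathbf e$, $\mathbf J$ and $\mathbf F_{z,s}$
therefore change by $\mathcal O(N\kappa)$, uniformly in $R$. Choose $\kappa$
so that the rate $\nabla R\cdot\mathbf F_{z,s}$ of every pulse stays within
$\varepsilon=\sigma j_-/12$ of its value at the start of the round.

The winning pulse has a measured mean rate of at most
$-\sigma j_-+\varepsilon$. Its rate at the start was then at most
$-\sigma j_-+2\varepsilon$, and its rate during the long application is at
most $-\sigma j_-+3\varepsilon$. Including the trials, the round changes $R$
by at most
\begin{equation}
 qt_hj_+F_{\max}-\tfrac34Nt_h\sigma j_-\le-\tfrac12Nt_h\sigma j_- .
\end{equation}
Each round thus multiplies $R$ by at most $1-N\kappa\sigma j_-/2$. It lasts
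at most $5Nt_h/4$. Summing over rounds, the total learning time from an
initial distance $R_0$ obeys
\begin{equation}
 T\le\frac{5R_0}{2\sigma j_-}.
 \label{eq:time}
\end{equation}
The path has length at most $F_{\max}T$. For small $R_0$ it stays, by
induction on the rounds, in the neighborhood where these bounds hold.

\textbf{Proof of Result 2(a):}
Every $\nabla O(x_i)$ lies in the row space of $\mathbf J$, which has full
row rank. Near $\G^*$ the rank theorem therefore gives smooth functions
$\psi_i$ with $O(x_i,\G)=\psi_i(\mathbf y)$. Steering to
$\mathbf y^*=\mathbf y(\G^*)$ then sends every $\delta_i$ to zero
exponentially.

\textbf{Proof of Result 2(b):}
Let $\mathbf W=\sum_i|u_i|\,\mathbf b(x_i,\G)$. Taylor expansion about the
state at the start of the step gives
\begin{align}
 \mathbf y_1-\mathbf y_0&=\theta\,\mathbf J(\mathbf U+\mathbf W)
 +\mathcal O(\theta^2),\\
 \mathbf y_2-\mathbf y_1&=\theta\,\mathbf J(-\mathbf U+\mathbf W)
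 +\mathcal O(\theta^2).
\end{align}
So $\hat{\mathbf y}=\mathbf y_0+\Delta\mathbf J\mathbf U+\mathcal O(\Delta\theta)$,
and steering starts at a distance
$\Delta\nrm{\mathbf J\mathbf U}+\mathcal O(\theta)$. It stops after finitely
many rounds. By Eq.~\eqref{eq:time}, the step satisfies
\begin{align}
 \mathbf y'&=\mathbf y_0+\Delta\,\mathbf J\mathbf U+\mathcal O(\theta),
 \label{eq:ystep}\\
 \text{time, length}&=\mathcal O(\Delta\nrm{\mathbf J\mathbf U}+\theta).
 \label{eq:steplength}
\end{align}
Also
$\mathbf J(\G'-\G)=\mathbf y'-\mathbf y_0+\mathcal O(\nrm{\G'-\G}^2)$.
Multiplying by the pseudoinverse of $\mathbf J$ gives
Eq.~\eqref{eq:emulate}. If $\mathbf P=\mathbf 1$ and $\theta=\Delta^2$, this
is an Euler step for Eq.~\eqref{eq:perfect} with local error
$\mathcal O(\Delta^2)$, tasks being switched between steps. The distance
$e_\nu$ from the perfect trajectory after $\nu$ steps obeys
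$e_{\nu+1}\le(1+C\Delta)e_\nu+C\Delta^2$. It is therefore
$\mathcal O(\Delta)$ for bounded $\nu\Delta$.

\textbf{Proof of Result 2(c):}
Let $\mathbf z=\mathbf y-\mathbf y^*$, and let
$\mathbf K=\mathbf J\mathbf J^T$ at the joint solution $\G^*$. We have
$\delta_i=-\psi_i'\cdot\mathbf z+\mathcal O(\nrm{\mathbf z}^2)$, where
$\psi_i'$ is the gradient of $\psi_i$ at $\mathbf y^*$. Within a distance
$r$ of $\G^*$, task $\mu\in\{\alpha,\beta\}$ therefore has
\begin{align}
 \mathbf J\mathbf U_\mu&=-\mathbf K\mathbf H_\mu\mathbf z
 +\mathcal O(r\nrm{\mathbf z}),\label{eq:lin}\\
 \mathbf H_\mu&=\frac1{M_\mu h}\sum_{i\in\mu}m(x_i,\G^*)\,
 \psi_i'\psi_i'^{\,T}.
\end{align}
Both matrices $\mathbf H_\mu$ are positive semidefinite. Their sum is
positive definite, because the anchors are among the datapoints.

Use the norm $\nrm{\mathbf z}_*=\nrm{\mathbf K^{-1/2}\mathbf z}$. In it,
$\mathbf 1-\Delta\mathbf K\mathbf H_\mu$ is self-adjoint, with eigenvalues
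in $[0,1]$ for small $\Delta$. It fixes the kernel of $\mathbf H_\mu$ and
strictly shortens every other vector. The two kernels meet only at zero, so
the product of these matrices over one period has norm $\rho<1$. By
Eq.~\eqref{eq:ystep}, one period that begins with probe time $\theta$ gives
\begin{equation}
 \nrm{\mathbf z'}_*\le(\rho+Cr)\nrm{\mathbf z}_*+C\theta .
\end{equation}
Fix $r$ with $\rho+Cr<1$. Since $\theta$ is halved at each step,
$\nrm{\mathbf z}$ decays exponentially while the state is in the ball. By
Eqs.~\eqref{eq:steplength} and~\eqref{eq:lin}, the total time and length are
$\mathcal O(\nrm{\mathbf z_0}+\theta_0)$, in terms of the initial values. If
these are small the state never leaves the ball, and $\G$ converges.

For incompatible tasks with $m$ independent of $x$, we have
$\mathbf U=-(m/2h)\,\mathbf J^T\partial E/\partial\mathbf y$.
Equation~\eqref{eq:lin} then holds with $\mathbf H$ a positive multiple of
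the Hessian of $E(\mathbf y)$, which is positive definite. The same argument
applies with a period of one step.

\section{Signals in Linear Networks}\label{app:linear}

Let $\mathbf L$ be the network Laplacian and $\mathbf p$ the free node
voltages. Let $\mathbf p_\chi$ be the node voltages with the inputs grounded
and the output at one. Then $\mathbf L\mathbf p$ vanishes off the inputs.
The vector $\mathbf L\mathbf p_\chi$ vanishes at hidden nodes, equals
$c=\sum_ek_e\chi_e^2$ at the output, and equals $-I_j$ at input $j$, where
$I_j$ is the current arriving there. Since $\mathbf L$ is symmetric,
\begin{equation}
 0=\mathbf p_\chi^T\mathbf L\mathbf p=\sum_ek_ev_e\chi_e=cO-\sum_jI_jx_j .
 \label{eq:recip}
\end{equation}
Thus $w_j=I_j/c$. The weights sum to one, and they are positive by the
maximum principle and the assumption on paths.

Now differentiate Kirchhoff's law with respect to $k_e$ and multiply by
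$\mathbf p_\chi^T$. The input voltages do not vary, so
$c\,\partial O/\partial k_e+v_e\chi_e=0$. Therefore
\begin{equation}
 \gamma_e=-v_e\chi_e/c,\qquad \mathbf f=2A_0hc\,\bm\gamma .
 \label{eq:gamma}
\end{equation}
Equation~\eqref{eq:recip} gives $\mathbf k\cdot\bm\gamma=0$, the identity
behind the conservation law of Ref.~\cite{conservation}. The drops $\chi_e$
sum to one along a path of $d$ edges from the output to an input, so the
Cauchy--Schwarz inequality gives $c\ge k_{\min}/d$.

\textbf{Proof of Eq.~\eqref{eq:flow}:}
Orient each edge towards lower $\mathbf p_\chi$. The currents
$k_e|\chi_e|/c$ form a unit flow from the output to the inputs, with no
directed cycle. Such a flow is a weighted sum of directed
paths~\cite{lyons}. No current leaves an input, so the paths ending at input
$j$ have total weight $w_j$. Along any one of them
$\sum_e|v_e|\ge|x_j-O|$. Averaging over paths,
\begin{equation}
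 \sum_ek_e|\gamma_e|=\sum_e\frac{k_e|\chi_e|}{c}\,|v_e|\ge\Gamma(x).
\end{equation}
Because $\mathbf k\cdot\bm\gamma=0$, the edges with $\gamma_e>0$ carry
exactly half of this sum. Hence
$\nrm{\mathbf k}\nrm{\bm\gamma_+}\ge\mathbf k\cdot\bm\gamma_+\ge\Gamma(x)/2$.

An input with minimum $0$ and maximum $V$ has $\Gamma(x)\ge V\min_jw_j$. Its
signal therefore satisfies
\begin{equation}
 \nrm{\mathbf f_+}\ge\frac{A_0hV\,k_{\min}\min_jw_j}{d\,\nrm{\mathbf k}} .
 \label{eq:signal}
\end{equation}

\section{Global Convergence}\label{app:global}

The dynamics are $\dot{\mathbf k}=S\mathbf g$ with
$\mathbf g=\Pi(\mathbf f+\mathbf b)$, where $\Pi$ zeroes negative components
on edges at the floor. We let $\mathbf b$ be any bounded measurable function
of time, which covers any dependence on the state.

\textbf{A general bound:}
The argument adapts the length estimate of \L{}ojasiewicz and
Kurdyka~\cite{kurdyka} to a scale-invariant loss. Let $\Phi(w)\ge0$ be
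continuous, with a locally Lipschitz gradient where it is positive, and let
$\Phi_0$ be its initial value. Suppose that wherever $0<\Phi\le\Phi_0$,
\begin{equation}
 w_j\ge a,\quad\Gamma(\xi)\ge\omega(\Phi)>0,\quad
 \int_0^{\Phi_0}\!\frac{dr}{\omega(r)}\le\ell .
 \label{eq:hyp}
\end{equation}
We claim that $\Phi$ reaches zero in finite time, with
$\nrm{\mathbf k}\le e^{4\ell}\nrm{\mathbf k_0}$, if
\begin{equation}
 \bar b\equiv\sup_t\nrm{\mathbf b}<\beta\equiv
 \frac{A_0hV\,k_{\min}\,a\,e^{-4\ell}}{4\,d\,\nrm{\mathbf k_0}} .
 \label{eq:beta}
\end{equation}

Consider the longest initial interval on which $\Phi>0$ and
$\nrm{\mathbf f_+}>4\bar b$. If $\Phi_0>0$ it is nonempty, by
Eq.~\eqref{eq:signal}. The map $\Pi$ is nonexpansive and keeps positive
components, so $\nrm{\mathbf g}\ge\nrm{\mathbf f_+}-\bar b$. It also
satisfies $(\mathbf f+\mathbf b)\cdot\mathbf g=\nrm{\mathbf g}^2$. Therefore
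\begin{equation}
 \mathbf f\cdot\mathbf g\ge\nrm{\mathbf g}\,(\nrm{\mathbf f_+}-2\bar b)
 \ge\tfrac12\nrm{\mathbf g}\nrm{\mathbf f_+}.
\end{equation}
By Eqs.~\eqref{eq:gamma} and~\eqref{eq:flow},
$x\cdot\dot w=\bm\gamma\cdot\dot{\mathbf k}\ge
\Gamma(x)\nrm{\dot{\mathbf k}}/(4\nrm{\mathbf k})$.
Both sides are unchanged when a constant is added to $x$, and both scale
with $x$. We may thus replace $x$ by $\xi$, which gives
\begin{equation}
 -\dot\Phi\ge\frac{\omega(\Phi)}4\,
 \frac{\nrm{\dot{\mathbf k}}}{\nrm{\mathbf k}} .
\end{equation}
So $\Phi$ decreases and
$\int\nrm{\dot{\mathbf k}}/\nrm{\mathbf k}\,dt\le4\ell$. Let $\mathcal L$ be
the length of the path so far. Since
$\nrm{\mathbf k}\le\nrm{\mathbf k_0}+\mathcal L$, integration yields
\begin{equation}
 \nrm{\mathbf k}\le\nrm{\mathbf k_0}+\mathcal L
 \le e^{4\ell}\nrm{\mathbf k_0}.
\end{equation}
Equation~\eqref{eq:signal} now gives $\nrm{\mathbf f_+}\ge4\beta>4\bar b$,
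so the interval cannot end through loss of signal. The speed is at least
$3S\beta$, so the interval lasts at most
$e^{4\ell}\nrm{\mathbf k_0}/(3S\beta)$. The path has finite length and hence
an endpoint. There $\Phi=0$, since otherwise the interval could be extended.
This proves the claim.

\textbf{Proof of Result 3(a):}
Let $\rho_j=\ln(w_j/w_j^*)$ and $\Omega=\max\rho-\min\rho$. For an even
integer $P$, take
\begin{equation}
 \Phi=\Big[\sum_{i<j}(\rho_i-\rho_j)^P\Big]^{1/P}.
 \label{eq:logloss}
\end{equation}
Then $\Omega\le\Phi\le n^{2/P}\Omega$, and $\Phi=0$ only at $w^*$. Choose
$P$ large enough that $\Phi_0\le\ln2\Lambda$. Some $\rho_j$ is nonnegative,
so $\Phi\le\Phi_0$ implies $w_j\ge a\equiv\min_iw_i^*/(2\Lambda)$.

Let $\eta_j=\partial\Phi/\partial\rho_j$, so that $\xi_j=-\eta_j/w_j$. Since
$\Phi$ is unchanged by a common shift of the $\rho_j$, we have
$\sum_j\eta_j=0$ and hence $\Gamma(\xi)=\sum_j|\eta_j|$. By homogeneity,
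\begin{equation}
 \Phi=\sum_j\eta_j\rho_j\le\frac\Omega2\sum_j|\eta_j|
 \le\frac\Phi2\,\Gamma(\xi).
\end{equation}
So Eq.~\eqref{eq:hyp} holds with $\omega=2$ and $e^{4\ell}=4\Lambda^2$.
Equation~\eqref{eq:beta} becomes Eq.~\eqref{eq:tola}.

\textbf{Proof of Result 3(b):}
Let $w^*$ be the assumed minimizer, so that $a\le1/6$.
Equation~\eqref{eq:dataxi} is minus the gradient of
\begin{equation}
 \Phi=E-E(w^*)+Q,\quad Q=\frac{E_0}{a^2}\sum_j(2a-w_j)_+^2 .
\end{equation}
We have $\Phi_0\le E_0$, so $\Phi\le\Phi_0$ forces $w_j\ge a$. In this
paragraph and the next, $\nabla$ is the gradient in the plane $\sum_jw_j=1$.
Then $\Gamma(\xi)\ge a\nrm{\nabla\Phi}$. Put $z=w-w^*$, so that
$\nrm z^2\le2$. Since $w^*$ is interior, $E-E(w^*)=\frac12z^THz$ with $H$
positive semidefinite, and $z\cdot\nabla E\ge0$. Wherever $w_j<2a$ we have
$z_j\le-a$, which gives
$z\cdot\nabla Q\ge2\sqrt{E_0Q}\ge a\nrm{\nabla Q}$. Combining these with
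$\sqrt2\nrm{\nabla\Phi}\ge z\cdot\nabla\Phi$, we find
\begin{equation}
 \nrm{\nabla\Phi}\ge\sqrt{2E_0Q},\qquad
 \nrm{\nabla\Phi}\ge\frac a2\nrm{Hz}.
 \label{eq:slopes}
\end{equation}
The second inequality uses $\nrm{Hz}\le(1+\sqrt2/a)\nrm{\nabla\Phi}$.

On the level $\Phi=r$, either $Q\ge r/2$ or $z^THz\ge r$. In the first case
$\nrm{\nabla\Phi}\ge\sqrt{E_0r}$. For the second, let $\lambda_0=0$ and let
$\lambda_1<\lambda_2<\dots$ be the distinct positive eigenvalues of $H$, of
which there are at most $n-1$. This case requires
$r\in[2\lambda_i,2\lambda_{i+1}]$ for some $i$. The matrix
$(H-\lambda_i)(H-\lambda_{i+1})$ is positive semidefinite, so
\begin{equation}
 \nrm{Hz}^2\ge(\lambda_i+\lambda_{i+1})\,r-2\lambda_i\lambda_{i+1}
 \equiv Y(r)^2 .
\end{equation}
Each such interval contributes a bounded amount, whatever the eigenvalues:
\begin{equation}
 \int_{2\lambda_i}^{2\lambda_{i+1}}\frac{dr}{Y(r)}
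 =2\sqrt2\,\frac{\lambda_{i+1}-\lambda_i}{\lambda_{i+1}+\lambda_i}
 \le2\sqrt2 .
\end{equation}
Set $Y=\infty$ beyond the last interval. By Eq.~\eqref{eq:slopes} we may
take $\omega(r)=a\min\{\sqrt{E_0r},\,aY(r)/2\}$, and then
\begin{equation}
 \int_0^{\Phi_0}\frac{dr}{\omega(r)}\le\frac2a+\frac{4\sqrt2\,(n-1)}{a^2}
 \le\frac{6n}{a^2}.
\end{equation}
With $\ell=6n/a^2$, Eq.~\eqref{eq:beta} becomes Eq.~\eqref{eq:tolb}.
Finally, $\Phi=0$ implies that $E$ is at its global minimum.

\begin{thebibliography}{99}
\bibitem{ep} B. Scellier and Y. Bengio, Front. Comput. Neurosci.
\textbf{11}, 24 (2017).
\bibitem{cl} M. Stern, D. Hexner, J. W. Rocks, and A. J. Liu, Phys. Rev. X
\textbf{11}, 021045 (2021).
\bibitem{pnas} S. Dillavou \textit{et al.}, Proc. Natl. Acad. Sci. U.S.A.
\textbf{121}, e2319718121 (2024).
\bibitem{source} S. Dillavou, M. Guzman, A. J. Liu, and D. J. Durian,
Understanding and embracing imperfection in physical learning networks,
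arXiv:2505.22887.
\bibitem{rasch} M. J. Rasch \textit{et al.}, Fast offset corrected in-memory
training, arXiv:2303.04721.
\bibitem{wu} Z. Wu, Q. Xiao, T. Gokmen, and T. Chen, Optimization under
persistent state-dependent bias: Gradient-based method and complexity
analysis, arXiv:2607.26032.
\bibitem{huijzer} A.-M. Huijzer, T. Chaffey, B. Besselink, and H. J. van
Waarde, Convergence of energy-based learning in linear resistive networks,
arXiv:2503.00349.
\bibitem{conservation} J. A. McGinnis, A. G. Kline, and Y. Mori, A
conservation law for equilibrium propagation and coupled learning,
arXiv:2606.15444.
\bibitem{tccl} H. J. van Waarde, B. Scellier, and E. T. Nguyen,
Target-clamped contrastive learning in nonlinear resistive networks with
monotone elements, arXiv:2611.24162.
\bibitem{coercivity} J. A. McGinnis, X. Li, and Y. Mori, Coercivity and
local convergence of physical learning in linear circuits, arXiv:2606.15443.
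\bibitem{blind} Q.-B. Nguyen and T.-S. Vu, Blind directions of physical
learning networks: Where to measure and what to measure, arXiv:2609.06582.
\bibitem{petrov} N. N. Petrov, Controllability of autonomous systems,
Differ. Uravn. \textbf{4}, 606 (1968).
\bibitem{laborieux} A. Laborieux \textit{et al.}, Front. Neurosci.
\textbf{15}, 633674 (2021).
\bibitem{robins} A. Robins, Connect. Sci. \textbf{7}, 123 (1995).
\bibitem{kolda} T. G. Kolda, R. M. Lewis, and V. Torczon, SIAM Rev.
\textbf{45}, 385 (2003).
\bibitem{ezraty} R. Ezraty, M. Stern, and S. M. Rubinstein, Harnessing
intuitive local evolution rules for physical learning, arXiv:2507.19561.
\bibitem{lyons} R. Lyons and Y. Peres, \textit{Probability on Trees and
Networks} (Cambridge University Press, 2016), Chap.~3.
\bibitem{kurdyka} K. Kurdyka, Ann. Inst. Fourier \textbf{48}, 769 (1998).
\end{thebibliography}

\end{document}
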